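# A short proof of model-free validity for the carved pivot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carving reuses the data that selected a finding when drawing inference about it. Panigrahi proved that the Gaussian carved pivot stays asymptotically valid for non-Gaussian data, even conditional on a rare selection outcome. We give a short proof of this theorem. One exponential tilt, at the mode of the Gaussian selective density, turns the rare outcome into a weight bounded by one, and weak convergence does the rest. The proof dispenses with two of the three original assumptions and widens the range of validity from $o(n^{1/6})$ to $o(n^{1/4})$ standard errors. We show that the new range is sharp. In particular, the range $o(n^{1/2})$ previously stated for the univariate pivot needs correction.

## 1. Introduction

A parameter chosen because its estimate looked promising calls for inference that accounts for the choice. Carving [8] does this by conditioning on the selection outcome, without discarding the data used to select. For Gaussian data, the result is an exactly uniform pivot.

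For other data, the pivot is a function of a nearly Gaussian statistic, whose law is then conditioned on selection. If the selection probability tends to zero, it may be far smaller than the error in the central limit theorem. Does the pivot remain uniform? Panigrahi [11] showed that it does, and Theorem 4 of that paper is the main result: it treats rare outcomes with a general covariance matrix. Its proof combines a multivariate Stein bound, third derivatives of the pivot, and exact asymptotics for Gaussian orthant probabilities.

We show that none of these is needed. After one change of measure, the small selection probability appears as a common factor and cancels. It never has to be estimated.

### 1.1. Notation

We write $x'$ for the transpose, $\|x\|$ for the Euclidean norm, and $\Rightarrow$ for weak convergence. The vector $N$ is standard Gaussian, $\varphi(x)=\exp(-\|x\|^2/2)$ in any dimension, and $\bar\Phi$ is the standard Gaussian survival function. Inequalities between vectors hold componentwise. The constant $C$ does not depend on $n$ or on the distribution within the collection considered. Results in [11] are numbered as in its arXiv version.

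### 1.2. Organization

Section 2 describes the pivot and relates our work to the literature. Section 3 puts the problem in standardized form. Section 4 gives the main results and the tools behind them, and Section 5 shows that the ranges are sharp. Section 6 concludes. All proofs are in the Appendix; the main theorem uses only Parts A and B.

## 2. Selective inference with the carved pivot

### 2.1. The running example

We use the setting of [11]. Let $\zeta_{1,n},\dots,\zeta_{n,n}$ be independent draws from a distribution $\mathbb P_n$ on $\mathbb R^d$, with mean $\beta_n$ and a fixed invertible covariance matrix $\Sigma$. Put $V_n=n^{-1/2}\sum_i\zeta_{i,n}$. Fix $\rho>0$ and a threshold $\Lambda\in\mathbb R^d$, and draw $W_n\sim\mathcal N(0,\rho^2\Sigma)$ independently of the data. Coordinate $k$ is selected when $V_n^{(k)}+W_n^{(k)}>\Lambda^{(k)}$.

Order the coordinates so that the selected set is $\{1,\dots,p\}$, with $p\ge1$. We condition on this set and on the observed value $A_{\rm obs}$ of the unselected coordinates of $V_n+W_n$. This outcome says that $V_n+W_n=Qt+r$ for some $t>0$, where
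$$
Q=\begin{pmatrix}I_p\\ 0\end{pmatrix},\qquad r=\begin{pmatrix}(\Lambda^{(k)})_{k\le p}\\ A_{\rm obs}\end{pmatrix}.
$$
Given $V_n=v$, the vector $V_n+W_n$ is $\mathcal N(v,\rho^2\Sigma)$. Conditioning on the outcome therefore reweights the law of $V_n$ by
$$
F(v)=\int_{t>0}\exp\Big\{-\frac1{2\rho^2}(Qt+r-v)'\Sigma^{-1}(Qt+r-v)\Big\}\,dt .
$$

### 2.2. The pivot

Fix $j\le p$. Let $\Sigma_j$ be the $j$th column of $\Sigma$, and let $\sigma_j^2=\Sigma_{jj}$. The carved pivot for $\beta_n^{(j)}$ is
$$
\mathrm{Pivot}^{(j)}=\frac{\int_{V_n^{(j)}}^\infty q(v)\,dv}{\int_{-\infty}^\infty q(v)\,dv},\qquad
q(v)=\varphi\Big(\frac{v-\sqrt n\beta_n^{(j)}}{\sigma_j}\Big)\,F\Big(V_n+\frac{v-V_n^{(j)}}{\sigma_j^2}\,\Sigma_j\Big).
$$
The argument of $F$ has $j$th coordinate $v$ and leaves the nuisance statistic $V_n-\Sigma_jV_n^{(j)}/\sigma_j^2$ unchanged. This is the pivot of [11, Proposition 1].

### 2.3. Contributions and earlier work

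Our main contribution is a short proof of [11, Theorem 4]. It needs only the exponential moment condition of that theorem; Assumptions 6 and 7 of [11] are not used. The same argument proves the results for bounded outcomes, [11, Theorems 1 and 3], under weaker moment conditions. The remaining result, [11, Theorem 2], is false in part of its stated range. We prove each of its two conclusions in the largest range of rates in which it holds in general.

Selective central limit theorems were developed by Tian and Taylor [14] and by Markovic and Taylor [9], with rare outcomes handled through heavy-tailed randomization. Subsequence arguments for uniform validity appear in Tibshirani et al. [15]. For Gaussian randomization, the theory of [11] has been extended to other estimators in [1, 16]. Bakshi et al. [2] avoid restrictions on the selection probability by using a different randomization and pivot. We do not treat those extensions, and we know of no other proof of [11, Theorem 4].

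The method is classical. Exponential tilting is due to Cramér [4], and tilting at a dominating point of a convex set is due to Ney [10]. Bolthausen [3] and de Acosta [6] developed Laplace approximations for smooth functionals of sums. The closest work in method is that of Einmahl and Kuelbs [7], who compare moderate deviation probabilities of suitably round convex sets with their Gaussian counterparts in the range $o(n^{1/6})$. With a sharp boundary, the integral left after tilting still tends to zero and needs a fine Gaussian approximation. Our observation is that Gaussian randomization leaves a bounded, nondegenerate weight, and that the pivot is the same functional of the new weight as of the old one.

## 3. Relative differences in standardized form

Define
$$
e_{i,n}=\Sigma^{-1/2}(\zeta_{i,n}-\beta_n),\qquad Z_n=\frac1{\sqrt n}\sum_{i=1}^ne_{i,n},\qquad b_n=\Sigma^{-1/2}(\sqrt n\beta_n-r).
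$$
The matrix $B=\Sigma^{-1/2}Q$ has full column rank. In terms of $Z_n$, the selection weight is $F(V_n)=f_n(Z_n)$, where
$$
f_n(z)=f(z+b_n),\qquad f(z)=\int_{t>0}\exp\Big\{-\frac{\|z-Bt\|^2}{2\rho^2}\Big\}\,dt. \tag{3.1}
$$
The function $f$ is positive and continuous. Projecting $z$ on the range of $B$ shows that
$$
f\le M:=\int_{\mathbb R^p}\exp\Big\{-\frac{\|Bt\|^2}{2\rho^2}\Big\}\,dt<\infty .
$$

Let $u=\Sigma^{-1/2}\Sigma_j/\sigma_j$, a unit vector. For a bounded, positive, continuous weight $g$, a random vector $Y$, and a continuous function $H:[0,1]\to\mathbb R$, set
$$
\Pi_g(y)=\frac{\int_0^\infty(g\varphi)(y+su)\,ds}{\int_{-\infty}^\infty(g\varphi)(y+su)\,ds},\qquad
J_H(g,Y)=\mathbb E\big[g(Y)\,H(\Pi_g(Y))\big].
$$
We write $J_1$ when $H\equiv1$.

**Proposition 1 (Standardized pivot).** *We have $\mathrm{Pivot}^{(j)}=\Pi_{f_n}(Z_n)$. Moreover, $J_H(g,N)/J_1(g,N)=\int_0^1H(x)\,dx$ for every weight $g$ as above.*

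Thus $J_H(f_n,Z_n)/J_1(f_n,Z_n)$ is the expectation of $H(\mathrm{Pivot}^{(j)})$ given the selection outcome, and the pivot is exactly uniform for Gaussian data. The quantities to be controlled are
$$
R_n(H)=\frac{|J_H(f_n,Z_n)-J_H(f_n,N)|}{J_1(f_n,N)},\qquad
\Delta_n(H)=\left|\frac{J_H(f_n,Z_n)}{J_1(f_n,Z_n)}-\frac{J_H(f_n,N)}{J_1(f_n,N)}\right|.
$$
The relative differences $\mathrm R_n^{(1)}$ and $\mathrm R_n^{(2)}$ of [11] are $R_n(1)$ and $R_n(H)$. Asymptotic validity of the pivot means that $\Delta_n(H)\to0$ for every $H$.

The univariate problem of [11] is the case $d=p=1$, $\Sigma=1$, $r=0$, applied to the $j$th coordinate of the data. In that case $f_n(z)=\sqrt{2\pi}\,\rho\,\bar\Phi(-(z+\sqrt n\beta_n)/\rho)$.

## 4. Weak convergence of the pivot

### 4.1. Main results

Let $\mathcal C_n$ be a collection of distributions with covariance $\Sigma$, and let $H$ be any continuous function on $[0,1]$. We begin with bounded outcomes.

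**Assumption 1.** There are constants $K,\delta>0$ such that, for all $n$ and all $\mathbb P_n\in\mathcal C_n$,
$$
\|\sqrt n\beta_n-r\|\le K,\qquad \mathbb E\|e_{1,n}\|^{2+\delta}\le K.
$$

**Theorem 1 (Bounded outcomes).** *Under Assumption 1, $\sup_{\mathcal C_n}R_n(H)\to0$ and $\sup_{\mathcal C_n}\Delta_n(H)\to0$.*

This contains [11, Theorems 1 and 3], which assume third and sixth moments respectively. For rare outcomes, the mean may drift in any direction.

**Assumption 2.** There are constants $K,\chi>0$ and numbers $a_n\to\infty$ such that, for all $n$ and all $\mathbb P_n\in\mathcal C_n$,
$$
\|\sqrt n\beta_n-r\|\le Ka_n,\qquad \mathbb E\exp(\chi\|e_{1,n}\|)\le K.
$$

**Theorem 2 (Rare outcomes).** *Suppose that Assumption 2 holds.*

1. *If $a_n=o(n^{1/6})$, then $\sup_{\mathcal C_n}R_n(H)\to0$.*
2. *If $a_n=o(n^{1/4})$, then $\sup_{\mathcal C_n}\Delta_n(H)\to0$.*

**Remark 1.** In [11, Theorem 4], $\sqrt n\beta_n-r=-a_n\bar\beta$ for a fixed vector $\bar\beta$, with $a_n=o(n^{1/6})$, and the exponential moment bound is assumed. Theorem 2 therefore gives all of its conclusions.

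### 4.2. Main tool: a single tilt

Suppose that the weight has been factored, with $c_n>0$ and $0<g_n\le1$, as
$$
f_n(\theta_n+y)=c_n\,e^{\theta_n'y}\,g_n(y). \tag{4.1}
$$
Let
$$
\ell_n(x)=\log\mathbb E\,e^{x'Z_n}-\tfrac12\|x\|^2 ,
$$
and suppose that $\ell_n(\theta_n)<\infty$. Let $Y_n$ have the law of $Z_n-\theta_n$ under the tilted measure, whose density is $e^{\theta_n'Z_n}/\mathbb E\,e^{\theta_n'Z_n}$.

**Proposition 2 (Cancellation).** *With $\kappa_n=c_n\varphi(\theta_n)$,*
$$
J_H(f_n,Z_n)=\kappa_n\,e^{\ell_n(\theta_n)}J_H(g_n,Y_n),\qquad J_H(f_n,N)=\kappa_n\,J_H(g_n,N).
$$

The factor $\kappa_n$ cancels from both $R_n$ and $\Delta_n$. Three lemmas deal with what remains. The first supplies a factorization in which $g_n$ cannot degenerate.

**Lemma 1 (Centering at the mode).** *Let $\theta_n$ maximize $f_n\varphi$. Then (4.1) holds with $c_n=f_n(\theta_n)$ and a log-concave function $g_n$, and*
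$$
e^{-\|y\|^2/(2\rho^2)}\le g_n(y)\le1,\qquad \|\theta_n\|^2\le\|b_n\|^2+2\log\frac{M}{f(0)} .
$$

**Lemma 2 (Tilted central limit theorem).** *Suppose that $\mathbb E\exp(\chi\|e_{1,n}\|)\le K$ and $\|\theta_n\|=o(\sqrt n)$. For large $n$,*
$$
|\ell_n(\theta_n)|\le \frac{C\|\theta_n\|^3}{\sqrt n},\qquad \|\nabla\ell_n(\theta_n)\|\le \frac{C\|\theta_n\|^2}{\sqrt n}.
$$
*If $\nabla\ell_n(\theta_n)\to m$, then $Y_n\Rightarrow N+m$.*

**Lemma 3 (Continuity).** *Let $g_n,g:\mathbb R^d\to(0,1]$ be continuous, with $g_n\to g$ locally uniformly. If $X_n\Rightarrow X$, then $J_H(g_n,X_n)\to J_H(g,X)$.*

The two bounds in Lemma 2 explain the two exponents in Theorem 2. The factor $e^{\ell_n(\theta_n)}$ must tend to one for the relative differences to vanish. It cancels from conditional expectations, where only the shift $\nabla\ell_n(\theta_n)$ matters.

## 5. The univariate pivot at larger deviations

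Take $d=p=1$, $\Sigma=1$, $r=0$, and $\sqrt n\beta_n=-a_n\bar\beta$, where $\bar\beta>0$, $a_n\to\infty$ and $a_n=o(\sqrt n)$. In this section put
$$
\gamma=\frac{\bar\beta}{1+\rho^2},\qquad \theta_n=\gamma a_n,\qquad \tau=\frac{\rho}{\sqrt{1+\rho^2}} .
$$

**Proposition 3 (Limit of the univariate pivot).** *Suppose that $\mathbb E\exp(\chi|e_{1,n}|)\le K$ and $\ell_n'(\theta_n)\to m\in\mathbb R$. Conditional on selection, the pivot converges weakly to $\bar\Phi(N+\tau m)$, which is uniform if and only if $m=0$. Also,*
$$
R_n(1)=\Big|e^{\ell_n(\theta_n)}\big\{e^{-m^2/(2+2\rho^2)}+o(1)\big\}-1\Big|.
$$

**Corollary 1 (Sharpness).**

1. *Let $e_{1,n}+1$ be standard exponential. If $a_n=n^{1/6}$, then $R_n(1)\to e^{\gamma^3/3}-1>0$. If $a_n=n^{1/4}$, the pivot is not asymptotically uniform.*
2. *Let $e_{1,n}$ be uniform on $[-\sqrt3,\sqrt3]$, and let $a_n=n^{1/3}$. Then $R_n(1)\to1$, and the pivot is not asymptotically uniform. This example satisfies Assumptions 2 and 3 of [11].*

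**Remark 2.** Theorem 2 of [11] asserts that $R_n\to0$ and $\Delta_n\to0$ in the univariate problem whenever $a_n=o(n^{1/2})$, under its Assumptions 2 and 3. Part 2 of Corollary 1 contradicts both conclusions. Our Theorem 2 proves them for $a_n=o(n^{1/6})$ and $a_n=o(n^{1/4})$ respectively, without Assumption 3 of [11]. Beyond those ranges, Proposition 3 gives validity whenever $\ell_n'(\theta_n)\to0$.

## 6. Conclusion

With Gaussian randomization, a rare outcome becomes an ordinary one after a single tilt, because the selection weight is log-concave with bounded logarithmic curvature. This reduces the validity of the carved pivot to weak convergence and identifies $n^{1/4}$ as the threshold for general errors.

Like Theorems 1–4 of [11], our results concern Gaussian randomization. The passage to selection on a pilot subsample is made in [11, Proposition 9] under a further hypothesis, which we have not examined.

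## Appendix: Proofs and supporting results

Besides Lyapunov's central limit theorem, the Cramér–Wold device and Skorokhod's representation, we use three standard facts.

* **(F1)** If $h(z,t)$ is jointly log-concave, then $z\mapsto\int h(z,t)\,dt$ is log-concave [12].
* **(F2)** A pointwise bounded sequence of finite convex functions on $\mathbb R^d$ has a subsequence that converges locally uniformly to a finite convex function [13, Theorem 10.9].
* **(F3)** If moment generating functions converge, on a neighborhood of zero, to the finite moment generating function of $X$, then the laws converge weakly to that of $X$ [5]. The vector case follows by the Cramér–Wold device.

### A. Proofs for Section 3

**Proof of Proposition 1.** Substitute $v=V_n^{(j)}+\sigma_js$ in the definition of the pivot. Since $(V_n^{(j)}-\sqrt n\beta_n^{(j)})/\sigma_j=u'Z_n$, we obtain
$$
q(v)=\varphi(u'Z_n+s)\,f_n(Z_n+su).
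$$
The ratio of $\varphi(u'Z_n+s)$ to $\varphi(Z_n+su)$ does not depend on $s$, which proves the first claim.

For $w\perp u$, the map $s\mapsto\Pi_g(w+su)$ is the survival function of the density proportional to $(g\varphi)(w+su)$. Hence
$$
\int (g\varphi)(w+su)\,H(\Pi_g(w+su))\,ds=\int_0^1H(x)\,dx\int(g\varphi)(w+su)\,ds .
$$
Integrating over $w$ proves the second claim. ∎

### B. Proofs for Section 4

#### B.1. Supporting results

**Proof of Proposition 2.** By (4.1), $(f_n\varphi)(\theta_n+y)=\kappa_n(g_n\varphi)(y)$. Therefore $\Pi_{f_n}(\theta_n+y)=\Pi_{g_n}(y)$, and
$$
\begin{aligned}
J_H(f_n,Z_n)&=c_ne^{-\|\theta_n\|^2}\,\mathbb E\Big[e^{\theta_n'Z_n}\,g_n(Z_n-\theta_n)\,H\big(\Pi_{g_n}(Z_n-\theta_n)\big)\Big]\\
&=\kappa_n\,e^{\ell_n(\theta_n)}J_H(g_n,Y_n).
\end{aligned}
$$
When $Z_n$ is replaced by $N$, we have $\ell_n\equiv0$, and $Y_n$ is again standard Gaussian. ∎

**Proof of Lemma 1.** The integrand in (3.1), including the indicator of $\{t>0\}$, is jointly log-concave in $(z,t)$. So $f$ is log-concave by (F1). On the other hand,
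$$
f(z)\,e^{\|z\|^2/(2\rho^2)}=\int_{t>0}e^{z'Bt/\rho^2}\,e^{-\|Bt\|^2/(2\rho^2)}\,dt
$$
is an everywhere finite Laplace transform. It is therefore smooth, and log-convex by Hölder's inequality. Together these give
$$
-\rho^{-2}I\preceq\nabla^2\log f_n\preceq0. \tag{B.1}
$$

The positive function $f_n\varphi$ vanishes at infinity, so a maximizer $\theta_n$ exists, and $\nabla\log f_n(\theta_n)=\theta_n$. With $c_n=f_n(\theta_n)$, equation (4.1) defines
$$
\log g_n(y)=\log f_n(\theta_n+y)-\log f_n(\theta_n)-y'\nabla\log f_n(\theta_n).
$$
This function is concave. By (B.1) and Taylor's theorem, it lies between $-\|y\|^2/(2\rho^2)$ and $0$.

Finally, comparing $\theta_n$ with the point $-b_n$ gives $M\varphi(\theta_n)\ge(f_n\varphi)(\theta_n)\ge f(0)\varphi(b_n)$, which is the bound on $\theta_n$. ∎

**Proof of Lemma 2.** Write $\ell_n(x)=nk_n(x/\sqrt n)$, where $k_n(h)=\log\mathbb E\,e^{h'e_{1,n}}-\|h\|^2/2$. Because $e_{1,n}$ is standardized, $k_n$ and its first two derivatives vanish at zero.

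On $\|h\|\le\chi/2$, the function $\mathbb E\,e^{h'e_{1,n}}$ is at least one by Jensen's inequality. Its derivatives up to order three are uniformly bounded there by the moment assumption. So the third derivatives of $k_n$ are uniformly bounded on this ball, and Taylor's theorem gives
$$
\|\nabla^i\ell_n(x)\|\le \frac{C\|x\|^{3-i}}{\sqrt n},\qquad i=0,1,2,\quad \|x\|\le\frac{\chi\sqrt n}{2} .
$$
The cases $i=0,1$ are the stated bounds. The case $i=2$ shows that, for fixed $s$,
$$
\log\mathbb E\,e^{s'Y_n}=\tfrac12\|s\|^2+\ell_n(\theta_n+s)-\ell_n(\theta_n)=\tfrac12\|s\|^2+s'\nabla\ell_n(\theta_n)+o(1).
$$
Now apply (F3). ∎

**Proof of Lemma 3.** Let $y_n\to y$. Then $(g_n\varphi)(y_n+su)\to(g\varphi)(y+su)$ for every $s$, and these functions of $s$ are bounded by a constant multiple of $e^{-s^2/4}$. Since $g>0$, dominated convergence gives $\Pi_{g_n}(y_n)\to\Pi_g(y)$. Hence
$$
g_n(y_n)H(\Pi_{g_n}(y_n))\to g(y)H(\Pi_g(y)).
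$$
Realize $X_n\to X$ almost surely and apply bounded convergence. ∎

#### B.2. Proof of the main results

**Proof of Theorems 1 and 2.** Suppose that one of the conclusions fails. Then, along a subsequence, there are $\mathbb P_n\in\mathcal C_n$ for which the quantity concerned stays bounded away from zero. We work along this subsequence and choose the factorization (4.1) as follows.

* For Theorem 2, use Lemma 1. Then $\|\theta_n\|=O(a_n)=o(n^{1/4})$, so Lemma 2 gives $Y_n\Rightarrow N$. If $a_n=o(n^{1/6})$, it also gives $\ell_n(\theta_n)\to0$.
* For Theorem 1, take $\theta_n=0$ and $g_n=f(\cdot+b_n)/M$. Then $\ell_n(\theta_n)=0$, and $Y_n=Z_n\Rightarrow N$ by Lyapunov's theorem.

In both cases the functions $-\log g_n$ are convex, nonnegative and pointwise bounded. In the second case this holds because $f$ is positive, continuous and log-concave, and $b_n$ is bounded. By (F2), we may pass to a further subsequence along which $g_n$ converges locally uniformly to a continuous $g:\mathbb R^d\to(0,1]$.

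By Lemma 3, both $J_H(g_n,Y_n)$ and $J_H(g_n,N)$ tend to $J_H(g,N)$. The same holds for $H\equiv1$, with limit $J_1(g,N)>0$. Proposition 2 now gives
$$
\Delta_n(H)=\left|\frac{J_H(g_n,Y_n)}{J_1(g_n,Y_n)}-\frac{J_H(g_n,N)}{J_1(g_n,N)}\right|\to0
$$
and, whenever $\ell_n(\theta_n)\to0$,
$$
R_n(H)=\frac{\big|e^{\ell_n(\theta_n)}J_H(g_n,Y_n)-J_H(g_n,N)\big|}{J_1(g_n,N)}\to0 .
$$
This contradicts the choice of $\mathbb P_n$. ∎

### C. Proofs for Section 5

**Proof of Proposition 3.** Here $\theta_n+b_n=-\rho^2\theta_n$. Expanding the square in (3.1) and substituting $t=s/\theta_n$ gives (4.1), with
$$
c_n=\theta_n^{-1}e^{-\rho^2\theta_n^2/2},\qquad g_n(y)=\int_0^\infty e^{-(y-s/\theta_n)^2/(2\rho^2)}\,e^{-s}\,ds .
$$
Thus $0<g_n\le1$, and $g_n$ converges uniformly to $g(y)=e^{-y^2/(2\rho^2)}$, for which $\Pi_g(y)=\bar\Phi(y/\tau)$.

Lemmas 2 and 3 give $J_H(g_n,Y_n)\to J_H(g,N+m)$ and $J_1(g_n,N)\to J_1(g,N)$. The density proportional to $g(y)\varphi(y-m)$ is that of $\tau N+\tau^2m$. Completing the square therefore yields
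$$
\frac{J_H(g,N+m)}{J_1(g,N+m)}=\mathbb E\,H\big(\bar\Phi(N+\tau m)\big),\qquad \frac{J_1(g,N+m)}{J_1(g,N)}=e^{-m^2/(2+2\rho^2)} .
$$
The two limits follow from Proposition 2. The variable $\bar\Phi(N+\tau m)$ has mean $\bar\Phi(\tau m/\sqrt2)$, so it is uniform only for $m=0$. In particular, for $m\ne0$, validity fails for any smooth test function equal to $x$ on $[0,1]$. ∎

**Proof of Corollary 1.** For centered exponential errors, $\log\mathbb E\,e^{he_{1,n}}=h^2/2+h^3/3+O(h^4)$. Hence
$$
\ell_n(\theta_n)\sim\frac{\theta_n^3}{3\sqrt n},\qquad \ell_n'(\theta_n)\sim\frac{\theta_n^2}{\sqrt n}.
$$
If $a_n=n^{1/6}$, then $\ell_n(\theta_n)\to\gamma^3/3$ and $m=0$. If $a_n=n^{1/4}$, then $m=\gamma^2$. Proposition 3 proves part 1.

For uniform errors,
$$
\mathbb E\,e^{he_{1,n}}=\sum_{k\ge0}\frac{3^kh^{2k}}{(2k+1)!},\qquad \log\mathbb E\,e^{he_{1,n}}=\frac{h^2}2-\frac{h^4}{20}+O(h^6).
$$
With $a_n=n^{1/3}$, we get $\ell_n(\theta_n)\to-\infty$ and $m=-\gamma^3/5$. Proposition 3 gives the two failures in part 2.

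It remains to check the assumptions of [11]. The errors have a density and are bounded, so its Assumption 2 holds. Its Assumption 3 requires
$$
\mathbb E\Big[e^{-a_n^2\Psi(Z_n/a_n)}\,\mathbf 1\{Z_n/a_n\in\mathcal K\}\Big]\le C\exp\Big(-a_n^2\inf_{z\in\mathcal K}\{z^2/2+\Psi(z)\}\Big) \tag{C.1}
$$
in two cases. In the first, $\mathcal K=[-c_0,c_0]$ and $\Psi$ is a convex quadratic. In the second, $\mathcal K=[-c_0,c_0]^c$ and $\Psi=0$.

Since $(2k+1)!\ge6^kk!$, we have $\mathbb E\,e^{xZ_n}\le e^{x^2/2}$ for all $x$. Let $\mathcal K$ be any closed interval or half-line, and let $\Psi$ be convex and differentiable. Let $z_*$ minimize $z^2/2+\Psi(z)$ on $\mathcal K$. Convexity and first-order optimality give
$$
\Psi(z)\ge\Psi(z_*)-z_*(z-z_*)\qquad\text{for }z\in\mathcal K.
$$
The left side of (C.1) is therefore at most
$$
e^{-a_n^2\{\Psi(z_*)+z_*^2\}}\;\mathbb E\,e^{a_nz_*Z_n}\le e^{-a_n^2\{\Psi(z_*)+z_*^2/2\}} .
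$$
This proves the first case with $C=1$. Applied to the two half-lines, it proves the second with $C=2$. ∎
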